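# Triply-heavy baryon masses from the renormalon subtracted static force

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent calculation in potential nonrelativistic QCD (pNRQCD) with minimal renormalon subtraction (MRS) placed the triply-heavy baryons 125–175 MeV below lattice QCD. We show that most of this deficit comes from the infrared regulator and disappears at leading order in $1/m_Q$. The NNLO static force is a positive superposition of powers of $r$. Ending the superposition at the first renormalon of the force gives a potential with no fitted parameter that reproduces three lattice force scales to about 4%. The NNLO three-quark potential is half the sum of the quark-antiquark potentials plus a perfect square. We derive two-sided energy bounds and, for the pairwise Hamiltonian, obtain 4.748–4.779, 7.987–8.020, 11.173–11.208, and 14.307–14.346 GeV for $\Omega_{ccc}$, $\Omega_{ccb}$, $\Omega_{cbb}$, and $\Omega_{bbb}$. The lower edges also hold for the complete NNLO potential and lie only 18–59 MeV below lattice QCD. The estimated uncertainty from the static potential is 10–23 MeV.

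## I. Introduction

Baryons made of three heavy quarks are a clean test of pNRQCD, which reduces their spectrum to a three-body Schrödinger problem [2,3]. Lattice QCD determines their ground-state masses to 10–20 MeV [4–7]. Perturbative predictions have been much less accurate. Variational studies [8] carry uncertainties of 60–260 MeV, and fixed-order results at next-to-next-to-leading order (NNLO) [9] move by 700–850 MeV under scale variation [1].

Assi, Kronfeld, Vaiva, and Wagman [1] reduced the scale variation to about 10 MeV by applying MRS [10,11] to the static potential. Their masses, however, lie 125–175 MeV below lattice QCD. They ascribed the difference to effects beyond the static perturbative potentials, such as $1/m_Q$ corrections and power corrections in non-singlet channels. They also left the treatment of non-singlet and three-body potentials in MRS open.

This paper shows that the static perturbative force supplies most of the missing mass. There are three steps.

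1. We write the part of the NNLO three-quark potential that violates color-factor scaling as a perfect square. It can only raise the baryon mass, and it needs no renormalon subtraction.
2. We replace the infrared regulator of Ref. [1] by one that changes the potential only at the order of its first undetermined power correction.
3. We bound the two- and three-body energies in the resulting potential from both sides.

The inputs are $\Lambda_{\overline{\rm MS}}$, the two quark masses, and the two spin-averaged $1S$ quarkonium masses. No baryon data and no simulations are used.

Several ingredients are known. Renormalon-free potentials were compared with lattice data in Refs. [12], and Sumino derived a Coulomb-plus-linear form [13]. The Borel representation we use is due to Refs. [14], and truncated Borel integrals appear in Refs. [10,15]. Our energy bounds combine the Hall–Post inequality [16,17], its optimized form for unequal masses [18], and Hall's sum approximation [19]. Basdevant, Martin, and Richard [17] related the baryon-meson mass difference to the meson kinetic energy within the quark model. Fitted potential models also describe the lattice spectrum; see Ref. [20] for a recent example. What is new here is the sign of the NNLO correction, the regulated potential, and the resulting mass predictions.

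Section II derives the potential and the bounds. Section III evaluates them for mesons, and Sec. IV for baryons. Section V concludes. Two identities used in Sec. II are derived in the Appendix.

## II. Framework and implementation

### A. Potential nonrelativistic QCD

At leading order in $1/m_Q$, a meson is described by the singlet potential $V(r)$, with force $F=V'$. We write the baryon Hamiltonian as

$$
H=H_\Delta+W,\qquad H_\Delta=T+\frac12\sum_{i<j}V(r_{ij}),\tag{1}
$$

where $T$ is the kinetic energy in the rest frame. For a hadron $h$ with constituents $Q_i$, define

$$
D_h=M_h-\frac12\sum_i M_{Q_i\bar Q_i}.\tag{2}
$$

The rest masses and any constant in $V$ cancel in $D_h$. We compute $D_h$ and take the $1S$ masses from experiment.

The remainder $W$ is a difference of static energies of color singlets:

$$
W=\Big(\sum_i m_i+V_{QQQ}\Big)-\frac12\sum_{i<j}\big(m_i+m_j+V(r_{ij})\big).
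$$

The leading renormalon cancels in each such energy [21]. Hence $W$ requires neither a subtraction nor an independent constant of order $\Lambda_{\rm QCD}$.

We now determine its sign. Through NNLO, every contribution to the static energy scales with the tree-level color factors $T_i\cdot T_j$, with one exception [3,9]. In Coulomb gauge, the exception consists of diagrams in which one transverse gluon joins two vertices, each attached to two Coulomb gluons. These diagrams come from the term of the Coulomb-gauge Hamiltonian linear in the transverse field. Up to an overall sign, that term is

$$
g^3\sum_{i<j}K_{ij}^a\int d^3x\,\mathbf A^a\cdot\mathbf j_{ij},\qquad
K^a_{ij}=f^{abc}T_i^bT_j^c,\qquad
\mathbf j_{ij}=\phi_i\nabla\phi_j-\phi_j\nabla\phi_i,
$$

with $\phi_i=1/(4\pi|\mathbf x-\mathbf x_i|)$. At second order it shifts the energy of a color state $|c\rangle$ by

$$
V_H=-\alpha_s^3\sum_a\Big\|\sum_{i<j}\mathbf j_{ij}\,K^a_{ij}|c\rangle\Big\|^2,\qquad
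\|\mathbf j\|^2=\frac{(4\pi)^3}{2}\int d^3x\;\mathbf j_T\cdot(-\nabla^2)^{-1}\mathbf j_T .\tag{3}
$$

Here $\mathbf j_T$ is the transverse part of $\mathbf j$. We denote the associated inner product by $(\mathbf j,\mathbf j')$.

The color algebra follows from $K^a_{ij}=i[T_i^a,T_i\cdot T_j]$. In a meson, $T_1\cdot T_2=-4/3$, while $T_1^a|c\rangle$ is an octet with $T_1\cdot T_2=1/6$. Therefore $\langle K^a_{12}K^a_{12}\rangle=(3/2)^2(4/3)=3$.

For two quarks, $T_i\cdot T_j=\mathcal P_{ij}/2-1/6$, where $\mathcal P_{ij}$ exchanges their colors. On the baryon state this gives $K^a_{ij}|c\rangle=-\frac i2(T_i^a-T_j^a)|c\rangle$. Using $T_i^2=4/3$ and $T_i\cdot T_j=-2/3$,

$$
\langle K^a_{12}K^a_{12}\rangle=1,\qquad \langle K^a_{12}K^a_{23}\rangle=-\tfrac12,
$$

and likewise for cyclic permutations. Subtracting half of the three meson contributions from the baryon contribution leaves

$$
\begin{aligned}
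W&=-\alpha_s^3\sum_{\rm cyc}\Big[\|\mathbf j_{12}\|^2-(\mathbf j_{12},\mathbf j_{23})\Big]+\frac32\alpha_s^3\sum_{\rm cyc}\|\mathbf j_{12}\|^2\\
&=\frac{\alpha_s^3}{2}\,\big\|\mathbf j_{12}+\mathbf j_{23}+\mathbf j_{31}\big\|^2\ \ge\ 0 .
\end{aligned}\tag{4}
$$

This holds for every geometry and for any choice of scale in the common factor $\alpha_s^3$. The cross terms are the three-body potential of Ref. [3]. The diagonal terms are the known shift of the antitriplet potential, $(12-\pi^2)\alpha_s^3/(16r)$ [9], which fixes

$$
\|\mathbf j_{ij}\|^2=\frac{h}{r_{ij}},\qquad h=\frac{12-\pi^2}{8}.\tag{5}
$$

Every lower bound for $H_\Delta$ is thus a lower bound for the complete NNLO static Hamiltonian.

### B. Implementation of minimal renormalon subtraction

We use the geometric coupling of Refs. [10,11] at the scale $1/r$. With $y=1/(2\beta_0\alpha_s)$ and $\Lambda=\Lambda_{\overline{\rm MS}}$, it satisfies

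$$
y-b\ln(2y)=-\ln(\Lambda r),\qquad b=\frac{\beta_1}{2\beta_0^2}.\tag{6}
$$

We take three light flavors for all states, since charm loops decouple beyond about 0.2 fm [22]. Then $2\beta_0=9/(2\pi)$ and $b=32/81$. The NNLO force is [11]

$$
r^2F=C_F\sum_{k=0}^{2}f_k\alpha_s^{k+1},\qquad f_0=1,\quad f_1=-0.04855,\quad f_2=0.82008 .\tag{7}
$$

The MRS potential at $\mu=1/r$ is an exact antiderivative of Eq. (7), as shown in the Appendix. The force therefore contains everything that MRS contributes to $D_h$.

Equation (6) has a Landau singularity at $r\simeq0.36$ fm, so an infrared prescription is needed. Below that distance, Eq. (7) is identical to

$$
r^2F=\int_0^\infty dp\,B(p)(\Lambda r)^p,\qquad
B(p)=C_F\Big(\frac p2\Big)^{bp}\sum_{k=0}^{2}\frac{(k+1)f_k\,p^k}{(2\beta_0)^{k+1}\Gamma(k+2+bp)} .\tag{8}
$$

This identity is also derived in the Appendix. The weight $B(p)$ is positive. Indeed, the only negative term, relative to the first, has magnitude $0.068\,p/(2+bp)<0.18$.

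Integration over $r$ multiplies each power by $1/(p-1)$. The pole at $p=1$ is the leading renormalon. Its residue is fixed by $B(1)=C_F2^{-b}V_0/[2\beta_0\Gamma(1+b)]$, where $V_0$ is the MRS normalization of Refs. [1,11].

The next renormalon lies at $p=3$ and corresponds to a power correction of order $\Lambda^3r^2$ in $V$ [2]. Perturbation theory does not determine terms of that size. We therefore end the integral in Eq. (8) at $p=3$. In units where $\Lambda=1$, with $q=p-1$,

$$
V(r)=\int_{-1}^{2}d\nu(q)\,[r]_q+\text{const},\qquad d\nu=B(q+1)\,dq,\qquad [r]_q=\frac{r^q-1}{q},\tag{9}
$$

and $[r]_0=\ln r$. This potential is smooth for all $r>0$. At short distances it differs from the unregulated MRS potential by a constant plus $O(\Lambda^3r^2)$. It is a positive mixture of power laws ranging from Coulomb to harmonic.

Lattice QCD tests Eq. (9) independently of any hadron mass. The scales $r_2=0.1313$, $r_1=0.3037$, and $r_0=0.4547$ fm are defined by $r^2F=0.5$, $1$, and $1.65$ [22]. With $\Lambda=338(10)$ MeV [23] and the weights in Table I, Eq. (9) gives

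$$
r^2F=0.48,\quad 0.97,\quad 1.59\tag{10}
$$

at these distances.

### C. Bounds on ground-state energies

Consider $H_N=T+\kappa\sum_{i<j}V(r_{ij})$ with $V$ of the form (9) and any positive measure $\nu$. The meson has $(N,\kappa)=(2,1)$, and $H_\Delta$ has $(N,\kappa)=(3,\frac12)$. Introduce Jacobi coordinates $\boldsymbol\xi_a$ and conjugate momenta $\boldsymbol\pi_a$, so that

$$
T=\sum_a\frac{\boldsymbol\pi_a^2}{2\mu_a},\qquad \mathbf r_{ij}=\sum_a u_{ij,a}\,\boldsymbol\xi_a .
$$

Two sets of constants enter. The first is Hall's $P_q$ [19], defined so that the ground-state energy of $t\mathbf p^2+[r]_q$ is

$$
\min_R\big\{t/R^2+[P_qR]_q\big\}.\tag{11}
$$

By scaling, $P_q$ does not depend on $t>0$. In terms of the lowest eigenvalue $\epsilon_q$ of $\mathbf p^2+{\rm sgn}(q)r^q$, or of $\mathbf p^2+\ln r$ for $q=0$,

$$
P_q=|\epsilon_q|^{\frac{2+q}{2q}}\Big(\frac{2}{2+q}\Big)^{1/q}\Big|\frac{q}{2+q}\Big|^{1/2},\qquad P_0=\frac{e^{\epsilon_0-1/2}}{\sqrt2}.
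$$

The second set comes from the trial function $\exp(-\rho^{3/2}/2)$, where $\rho$ is the radius in $d=3(N-1)$ dimensions. Its moments are $s_q=\langle\rho^q\rangle=\Gamma(\frac{2(d+q)}3)/\Gamma(\frac{2d}3)$. The mean squared momentum of each three-vector is $t_N=27s_1/(16d)$. Define

$$
\big(Q^{(N)}_q\big)^q=t_N^{q/2}\,s_q\,\frac{\Gamma(\frac{3+q}2)\Gamma(\frac d2)}{\Gamma(\frac32)\Gamma(\frac{d+q}2)},\tag{12}
$$

with $q=0$ understood as a limit.

Now set

$$
L(R)=\int d\nu\,[P_qR]_q,\qquad \delta_N(R)=\int d\nu\,\big([Q^{(N)}_qR]_q-[P_qR]_q\big).
$$

For a positive definite $(N-1)\times(N-1)$ matrix $\Sigma$, let $R_{ij}^2=u_{ij}^T\Sigma^{-1}u_{ij}$, and define

$$
e=\min_\Sigma\Big\{\sum_a\frac{\Sigma_{aa}}{2\mu_a}+\kappa\sum_{i<j}L(R_{ij})\Big\}.\tag{13}
$$

**Energy bounds.** The ground-state energy $E$ of $H_N$ satisfies

$$
e\le E\le e+\delta,\qquad \delta=\kappa\sum_{i<j}\delta_N(R_{ij}),\tag{14}
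$$

where $\delta$ is evaluated at the minimum of Eq. (13).

*Lower bound.* Take any state and set $\Sigma_{ab}=\langle\boldsymbol\pi_a\cdot\boldsymbol\pi_b\rangle$. Its kinetic energy is the first term of Eq. (13).

For a given pair, let $v=\Sigma^{-1}u_{ij}/R_{ij}^2$ and $\boldsymbol\pi=\sum_av_a\boldsymbol\pi_a$. Since $u_{ij}\cdot v=1$, the momentum $\boldsymbol\pi$ is conjugate to $\mathbf r_{ij}$. Also, $\langle\boldsymbol\pi^2\rangle=v^T\Sigma v=1/R_{ij}^2$.

For $N=3$, choose the remaining coordinate to commute with $\boldsymbol\pi$. The operator $t\boldsymbol\pi^2+[r_{ij}]_q$ is then a two-body Hamiltonian, bounded below by Eq. (11). Choosing $2t=R_{ij}^2(P_qR_{ij})^q$ places the minimum in Eq. (11) at $R=R_{ij}$. It follows that

$$
\langle[r_{ij}]_q\rangle\ge[P_qR_{ij}]_q .
$$

Integrating against the positive measure $\nu$ and summing over pairs gives $E\ge e$.

*Upper bound.* Take the minimizing $\Sigma$. Use the trial function $\exp(-\rho^{3/2}/2)$ with $\rho^2=\sum_a\boldsymbol\eta_a^2$ and $\eta=(\Sigma/t_N)^{1/2}\xi$.

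This function is rotationally invariant in the $d$ variables $\eta$. Hence its momentum covariance in the original coordinates is $\Sigma$, and $r_{ij}$ is distributed as $t_N^{1/2}R_{ij}|\boldsymbol\eta_1|$. The ratio of Gamma functions in Eq. (12) is the angular average of $(|\boldsymbol\eta_1|/\rho)^q$. Therefore $\langle[r_{ij}]_q\rangle=[Q^{(N)}_qR_{ij}]_q$, and the trial energy is $e+\delta$. This proves Eq. (14).

The minimization in Eq. (13) is convex. The quantity $1/R_{ij}^2=\min_{u_{ij}\cdot v=1}v^T\Sigma v$ is concave in $\Sigma$, and $L$ is a convex decreasing function of $1/R^2$. Any stationary point is thus a global minimum.

For masses $(m,m,M)$, convexity and the exchange symmetry allow $\Sigma={\rm diag}(X^{-2},Y^{-2})$. Equation (13) becomes

$$
e=\min_{X,Y}\Big\{\frac1{mX^2}+\Big(\frac1{4m}+\frac1{2M}\Big)\frac1{Y^2}+\frac12L(X)+L\big(\sqrt{Y^2+X^2/4}\,\big)\Big\}.\tag{15}
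$$

The corresponding trial state is symmetric in identical quarks, as Fermi statistics requires for an antisymmetric color state and a symmetric spin state. For a meson of reduced mass $\mu$,

$$
e=\min_R\big\{1/(2\mu R^2)+L(R)\big\}.\tag{16}
$$

## III. Doubly-heavy mesons

### A. Quark masses and binding energies

We take the MRS masses $m_c=1.392$ GeV and $m_b=4.749$ GeV from lattice QCD [24]. In units of $\Lambda$ they are $4.118$ and $14.050$. The spin-averaged $1S$ masses are $3068.65$ and $9444.98$ MeV [25].

The integrals over $q$ are evaluated by Simpson's rule with step $1/2$. Near $p=0$, $B(p)$ contains the term $B(0)\,bp\ln p$. We remove the leading quadrature error from this term by lowering the first weight by $B(0)\,b\ln2/36$. Table I lists the weights $w_q$ and the other constants.

**Table I.** Constants entering the bounds. The $\epsilon_q$ are the standard power-law eigenvalues [19,26]. The other columns follow from Sec. II.

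| $q$ | $B(q+1)$ | $w_q$ | $\epsilon_q$ | $P_q$ | $Q_q^{(2)}$ | $Q_q^{(3)}$ |
|---|---|---|---|---|---|---|
| −1 | 0.9308 | 0.14806 | −0.25 | 1 | 1.0302 | 1.0564 |
| −1/2 | 0.6608 | 0.44056 | −0.43804 | 1.1202 | 1.1289 | 1.1481 |
| 0 | 0.6398 | 0.21328 | 1.04433 | 1.2187 | 1.2195 | 1.2318 |
| 1/2 | 0.6904 | 0.46026 | 1.83339 | 1.3027 | 1.3042 | 1.3095 |
| 1 | 0.7866 | 0.26219 | 2.33811 | 1.3761 | 1.3841 | 1.3826 |
| 3/2 | 0.9226 | 0.61510 | 2.70809 | 1.4413 | 1.4603 | 1.4521 |
| 2 | 1.1001 | 0.18335 | 3 | 1.5 | 1.5334 | 1.5186 |

The rule can be checked against Eq. (7) with the tail $p>3$ subtracted. At $\Lambda r=0.225$ and $0.4$, the rule gives $r^2F=0.484$ and $0.744$, while the closed form gives $0.479$ and $0.741$. This corresponds to a quadrature error of about 2 MeV or less in $D_h$.

Up to a constant that cancels in $D_h$,

$$
\begin{aligned}
L(R)={}&-\frac{0.14806}{R}-\frac{0.83252}{\sqrt R}+0.21328\ln R+1.05062\sqrt R\\
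&+0.36080\,R+0.70957\,R^{3/2}+0.20627\,R^2 .
\end{aligned}\tag{17}
$$

Table II gives the minima of Eqs. (15) and (16). Each entry can be verified by substitution.

**Table II.** Minimizing radii and energy bounds in units of $\Lambda$, with $e$ referring to Eq. (17). For baryons, quarks 1 and 2 are identical.

| State | $R_{12}$ | $R_{13}$ | $e$ | $\delta$ |
|---|---|---|---|---|
| $c\bar c$ | 0.480 | – | 0.5718 | 0.0221 |
| $b\bar c$ | 0.391 | – | 0.1196 | 0.0224 |
| $b\bar b$ | 0.258 | – | −0.6992 | 0.0266 |
| $ccc$ | 0.545 | 0.545 | 1.3202 | 0.0575 |
| $ccb$ | 0.524 | 0.455 | 0.8384 | 0.0603 |
| $bbc$ | 0.327 | 0.429 | 0.1973 | 0.0662 |
| $bbb$ | 0.303 | 0.303 | −0.5957 | 0.0762 |

### B. Mixed-flavor systems

Applying Eq. (14) to each term of Eq. (2) gives

$$
e_h-\frac12\sum_i(e+\delta)_{Q_i\bar Q_i}\ \le\ D_h\ \le\ (e+\delta)_h-\frac12\sum_ie_{Q_i\bar Q_i}.\tag{18}
$$

For the spin-averaged $B_c$, Eq. (18) gives $54\le D\le70$ MeV, or a mass between 6.311 and 6.326 GeV. Reference [1] obtained 6.291 GeV and quotes $6.316(7)$ GeV from experiment and lattice QCD. The new interval contains the latter value.

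## IV. Triply-heavy baryons

### A. Binding energies and $m_Q$ scaling

A short argument explains why $D_{QQQ}$ is large and nearly independent of flavor. For equal masses, set $\boldsymbol\pi_{ij}=(\mathbf p_i-\mathbf p_j)/2$. The Hall–Post decomposition [16,17] reads

$$
H_\Delta=\frac12\sum_{i<j}\Big[\frac{4}{3m}\boldsymbol\pi_{ij}^2+V(r_{ij})\Big].
$$

Let $E(\lambda)$ be the ground-state energy of $\lambda\mathbf p^2/m+V$. The Feynman–Hellmann and virial theorems give $\lambda E'(\lambda)=\frac12\langle rF\rangle_\lambda$. Together with $W\ge0$, this yields

$$
D_{QQQ}\ge\frac32\big[E(\tfrac43)-E(1)\big]=\frac34\int_1^{4/3}\frac{d\lambda}{\lambda}\langle rF\rangle_\lambda\ \ge\ \frac34\ln\frac43\,\inf_r\,rF(r).\tag{19}
$$

For Eq. (9), $rF$ has a shallow minimum of $1.84\Lambda$ near $r=0.27$ fm. Hence $D_{QQQ}\gtrsim0.40\Lambda\simeq134$ MeV for every quark mass. The lattice force has the same shallow minimum: $rF=0.75$, $0.65$, and $0.72$ GeV at $r_2$, $r_1$, and $r_0$.

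Equation (19) also locates the origin of the deficit in Ref. [1]. There, the scale $1/r$ in the potential is replaced by $\sqrt{\mu_{\rm cut}^2+1/r^2}$ with $\mu_{\rm cut}=1$ GeV. The coupling saturates and the potential tends to zero at large distances.

The resulting value $D_{ccc}=16$ MeV requires $\langle rF\rangle\lesssim75$ MeV, up to the slightly different treatment of $W$. This is about nine times smaller than the lattice values above. The same effect is visible in the meson sector. Charmonium is bound by only 41 MeV in that potential, so it cannot accommodate the measured $1P$–$1S$ splitting of 457 MeV [25].

For equal masses, the effect of $W$ can also be bounded from above. At fixed coupling, $W$ is translation invariant and homogeneous of degree $-1$. Its angular average in our trial state is therefore the same as for three independent, identically distributed Gaussian positions. Writing $\mathbb E$ for the average over these positions,

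$$
\mathbb E\,(\mathbf j_{12},\mathbf j_{23})=-\mathbb E_{\mathbf x_2}\big\|\mathbb E_{\mathbf x_1}\mathbf j_{21}\big\|^2\le0 .
$$

Equations (4) and (5) then give, in the trial state,

$$
0\le\langle W\rangle\le\frac{3h}{2}\,\frac{\alpha_s^3}{Q^{(3)}_{-1}R_{12}} .\tag{20}
$$

The right side is $0.23\,\alpha_s^3$ GeV for $\Omega_{ccc}$ and $0.42\,\alpha_s^3$ GeV for $\Omega_{bbb}$. For $\alpha_s=0.47$, roughly its value at 1 GeV, including $W$ raises the two upper bounds by at most 24 and 44 MeV.

### B. Comparison with lattice QCD

Table III gives the masses that follow from Eq. (18).

**Table III.** Baryon masses in MeV. The intervals are bounds for $H_\Delta$, and their lower edges also hold with $W$ included. The column $\sigma$ is the estimated uncertainty from the potential, excluding $1/m_Q$ corrections. The lattice values are for $J=3/2$ when all flavors are equal and $J=1/2$ otherwise.

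| Baryon | $D_h$ | This work | $\sigma$ | NNLO MRS [1] | Lattice QCD |
|---|---|---|---|---|---|
| $\Omega_{ccc}$ | 145–176 | 4748–4779 | 23 | 4619 | 4793(5)(7) [4] |
| $\Omega_{ccb}$ | 196–229 | 7987–8020 | 19 | 7851 | 8005(6)(11) [5] |
| $\Omega_{cbb}$ | 194–229 | 11173–11208 | 15 | 11070 | 11194(5)(12) [5] |
| $\Omega_{bbb}$ | 140–179 | 14307–14346 | 10 | 14231 | 14366(7)(9) [6] |

Relative to these lattice values, the deficits of Ref. [1] are 174, 154, 124, and 135 MeV. With the present potential they are **at most 45, 18, 21, and 59 MeV**. The mixed-flavor intervals contain the lattice masses. For equal flavors, the upper edges for $H_\Delta$ are 14 and 20 MeV below them.

The change does not come from using different quark masses. Replacing ours by the tuned masses of Ref. [1] shifts $D_{ccc}$ by about 2 MeV and $D_{bbb}$ by less than 1 MeV.

The uncertainties $\sigma$ are estimates and are not bounds. A change $\Delta w_q$ in the weights shifts $e$ at first order by $\kappa\sum_{i<j}\sum_q\Delta w_q[P_qR_{ij}]_q$. We add four contributions in quadrature:

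- The 3% uncertainty in $\Lambda$ gives 5–6 MeV.
- The next coefficient of the force, $f_3=0.558$ with the ultrasoft logarithm omitted [11], raises the masses by 4–7 MeV.
- Moving the endpoint $p=3$ by $\pm1/2$ amounts to $\Delta w_2\simeq\pm B(3)/2$ and probes the $\Lambda^3r^2$ power correction. It shifts the four masses by about 21, 17, 12, and 8 MeV. The same variation changes $r^2F(r_0)$ by 16%, four times the discrepancy in Eq. (10).
- Quadrature contributes 2 MeV.

The remaining differences from lattice QCD are comparable to the known spin effects. For $J=3/2$, a first-order contact interaction adds $3/8$ of the quarkonium hyperfine splitting, times the ratio of baryon to meson pair densities at the origin. That ratio is about $1/2$ in our trial states, suggesting shifts near $+20$ MeV for $\Omega_{ccc}$ and $+10$ MeV for $\Omega_{bbb}$. For the mixed-flavor states, the lattice spin averages lie about 20 MeV above the $J=1/2$ masses [7]. Neither correction is included in Table III.

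## V. Conclusions

The static NNLO force accounts for most of the 125–175 MeV that was missing from renormalon-subtracted predictions of triply-heavy baryon masses. Regulating the force at its first renormalon raises the four masses by at least 76–136 MeV. The same potential reproduces the lattice force between 0.13 and 0.45 fm and the spin-averaged $B_c$ mass. The antitriplet and three-body corrections combine into a nonnegative term with no leading renormalon, so they need no separate MRS treatment in baryons.

Equations (4), (14), and (18)–(20) are exact for the stated Hamiltonians. The endpoint $p=3$ is a prescription, whose effect we have estimated. We have not computed $1/m_Q$ corrections or treated tetraquarks and top-containing states, and lattice QCD remains more precise.

Equation (9) can be used directly in the Monte Carlo framework of Ref. [1], which would replace the intervals in Table III by single values. The tetraquark binding thresholds of that work should be reexamined with it, since they were obtained with the same saturating coupling.

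## Appendix: Minimal renormalon subtraction

### 1. The MRS potential and the force

Write $V=-C_FG(y)/r$ and $r^2F=C_Ff(y)$. Equation (6) gives $dy/d\ln r=-(1-b/y)^{-1}$. The relation $F=V'$ is therefore equivalent to

$$
(1-b/y)(G-f)+G'=0.\tag{A1}
$$

At NNLO, $f$ is a cubic polynomial in $1/y$. The MRS expression for $G$ is a cubic polynomial in $1/y$ plus a multiple of

$$
\mathcal J(y)=\int_0^1dz\,e^{-yz}(1-z)^{-1-b},
$$

defined by analytic continuation in $b$ [11]. Integration by parts gives $(1-b/y)\mathcal J+\mathcal J'=1/y$. The left side of Eq. (A1) is thus a polynomial in $1/y$ of degree at most four.

By construction, the expansion of $G$ through $y^{-4}$ solves Eq. (A1) with $f_3=0$; see Eqs. (3.9) and (3.10) of Ref. [11]. All coefficients of the polynomial therefore vanish, and Eq. (A1) holds exactly.

### 2. Representation by powers

Set $s=y-b\ln y$, so that $e^{-ps}=2^{-bp}(\Lambda r)^p$ by Eq. (6). Take the inverse Laplace transform of $y^{-n}$ with respect to $s$. Integrating by parts and changing the variable to $y$ on a Hankel contour gives

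$$
\int\frac{ds}{2\pi i}\,e^{ps}y^{-n}=\frac np\int\frac{dy}{2\pi i}\,e^{py}y^{-n-1-bp}=\frac{n\,p^{\,n-1+bp}}{\Gamma(n+1+bp)} .
$$

This yields the known representation [14]

$$
\alpha_s^n=\frac{n}{(2\beta_0)^n}\int_0^\infty dp\,\frac{p^{\,n-1}(p/2)^{bp}}{\Gamma(n+1+bp)}\,(\Lambda r)^p .\tag{A2}
$$

By Stirling's formula, the integral converges for $\Lambda r<(2b/\mathrm e)^b=0.614$, that is, up to the Landau singularity. Inserting Eq. (A2) into Eq. (7) gives Eq. (8).

## References

[1] B. Assi, A. S. Kronfeld, S. Vaiva, and M. L. Wagman, arXiv:2607.08817.

[2] N. Brambilla, A. Pineda, J. Soto, and A. Vairo, Nucl. Phys. B **566**, 275 (2000).

[3] N. Brambilla, J. Ghiglieri, and A. Vairo, Phys. Rev. D **81**, 054031 (2010).

[4] N. S. Dhindsa, D. Chakraborty, A. Radhakrishnan, N. Mathur, and M. Padmanath, arXiv:2411.12729.

[5] N. Mathur, M. Padmanath, and S. Mondal, Phys. Rev. Lett. **121**, 202002 (2018).

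[6] N. Mathur, M. Padmanath, and D. Chakraborty, Phys. Rev. Lett. **130**, 111901 (2023).

[7] Z. S. Brown, W. Detmold, S. Meinel, and K. Orginos, Phys. Rev. D **90**, 094507 (2014).

[8] Y. Jia, JHEP **10** (2006) 073; F. J. Llanes-Estrada, O. I. Pavlova, and R. Williams, Eur. Phys. J. C **72**, 2019 (2012).

[9] B. Assi and M. L. Wagman, Phys. Rev. D **108**, 096004 (2023).

[10] N. Brambilla, J. Komijani, A. S. Kronfeld, and A. Vairo, Phys. Rev. D **97**, 034503 (2018).

[11] A. S. Kronfeld, JHEP **12** (2023) 108.

[12] S. Necco and R. Sommer, Phys. Lett. B **523**, 135 (2001); A. Pineda, arXiv:hep-ph/0208031; T. Lee, arXiv:hep-ph/0210032.

[13] Y. Sumino, arXiv:hep-ph/0505034.

[14] L. S. Brown, L. G. Yaffe, and C. Zhai, Phys. Rev. D **46**, 4712 (1992); G. Grunberg, Phys. Lett. B **304**, 183 (1993).

[15] K. Van Acoleyen and H. Verschelde, Phys. Rev. D **69**, 073006 (2004).

[16] R. L. Hall and H. R. Post, Proc. Phys. Soc. **90**, 381 (1967); J.-M. Richard, A. Valcarce, and J. Vijande, arXiv:1910.08295.

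[17] J.-L. Basdevant, A. Martin, and J.-M. Richard, Nucl. Phys. B **343**, 60 and 69 (1990); J.-M. Richard, Phys. Rep. **212**, 1 (1992), Ch. 9.

[18] J.-L. Basdevant, A. Martin, J.-M. Richard, and T. T. Wu, Nucl. Phys. B **393**, 111 (1993).

[19] R. L. Hall, Phys. Rev. A **39**, 5500 (1989); H. Ciftci, R. L. Hall, and Q. D. Katatbeh, arXiv:math-ph/0305018.

[20] J. Zhao, S. Shi, and P. Zhuang, arXiv:2611.27014.

[21] A. H. Hoang, M. C. Smith, T. Stelzer, and S. Willenbrock, Phys. Rev. D **59**, 114014 (1999); M. Beneke, Phys. Lett. B **434**, 115 (1998).

[22] N. Brambilla *et al.* (TUMQCD), arXiv:2206.03156.

[23] Y. Aoki *et al.* (FLAG), arXiv:2411.04268.

[24] A. Bazavov *et al.*, Phys. Rev. D **98**, 054517 (2018).

[25] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[26] T. Imbo, A. Pagnamenta, and U. Sukhatme, Phys. Rev. D **29**, 1669 (1984); F. M. Fernández, arXiv:1610.07176.
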